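\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}}\newcommand{\X}{\mathcal{X}}\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}\newcommand{\G}{\mathcal{G}}\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\dist}{dist}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Ropt}{\mathrm{Risk}^{\mathrm{opt}}_\epsilon}
\newcommand{\half}{\tfrac12}\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\par\noindent{\bf #1$^0$.}}
\title{Near-Optimal Estimation of Quadratic and Linear Forms\\ via Indirect Observations}
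\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski used convex programming to estimate linear and quadratic forms of a signal from noisy indirect observations. They proved near-optimality for linear forms in a direct product case, and tested it numerically for quadratic forms. We prove it for quadratic forms in Gaussian noise, for every sensing matrix, every form and every tolerance $\epsilon\le1/2$. An efficiently computable quadratic estimate is minimax optimal within an absolute constant on ellipsoids, and within $O(1)\ln(2J)$ on ellitopes with $J$ constraints. No quadratic estimate avoids the logarithm, already on the cube. The noise covariance may be unknown, and the price of this is sharp as well.
\par
The risk bound is a modulus of continuity in Wasserstein distance. A version of this modulus gives the minimax risk on {\em every} convex compact set within an absolute constant, at the cost of an estimate which is no longer quadratic. For linear forms in sub-Gaussian noise we remove the direct product assumption, and show that the worst-case near-optimality factor tends to $\sqrt2$ as $\epsilon\to0$.
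\end{abstract}

\section{Introduction}
This paper continues the study, undertaken by Juditsky and Nemirovski in \cite{JN20}, of estimates of linear and quadratic forms supplied by convex optimization. The flavor of the results is best seen in the simplest case. We observe
\[
\zeta=Au+\xi,\qquad \xi\sim\N(0,I_d),
\]
where the signal $u$ belongs to a given ellipsoid $U$, and we want the value $F(u)$ of a given quadratic function. Nothing is assumed about the relative position of $A$, $F$ and $U$. In \cite{JN20} one computes an estimate quadratic in $\zeta$, along with a bound on its $\epsilon$-risk, that is, on the half-width of the resulting $(1-\epsilon)$-confidence interval. We prove that for all $\epsilon\le1/2$ this bound is within an absolute constant factor of the minimax $\epsilon$-risk over all estimates. Both are of the order of the following quantity. Take two Gaussian priors which satisfy the constraint defining $U$ on average, and under which the distributions of $\zeta$ are at Wasserstein distance at most $\sqrt{8\ln(2/\epsilon)}$. Then maximize the difference between the prior means of $F$.

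The model for such statements is the theorem of Donoho \cite{Don94}: for a {\em linear} form on any convex compact set, an affine estimate is nearly minimax, and its risk is a modulus of continuity. This was extended to other observation schemes in \cite{JN09}. It was extended to sub-Gaussian noise in \cite[Proposition 4.2]{JN20}, provided that the mean and the noise parameter vary independently. Polyanskiy and Wu \cite{PW} obtained similar characterizations, by convex duality, for affine functionals of a mixing distribution and for separable functionals. The classical theory of quadratic functionals \cite{INK,DN,Fan,CL} deals with structured problems, typically with diagonal $A$ and $F$ and orthosymmetric $U$. There, quadratic estimates are rate-optimal on standard quadratically convex sets, and may fail on other sets \cite{CL}. For unstructured data, near-optimality on ellitopes up to a logarithm is known for recovery of a linear image of the signal \cite{JN18}. Type 2 constraints play a related role in quadratic maximization \cite{BLN} and in signal detection \cite{LN}. For general quadratic forms the closest work is \cite[Section 5]{JN20}, where near-optimality is supported by simulation only. We know of no earlier proof of it, even for ellipsoids.

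Our upper bound combines the quadratic lifting of \cite{JN20} with the transportation argument of Marton and Talagrand \cite{Mar,Tal}. The worst-case expectation of a quadratic function over a Wasserstein ball, which appears in it, is familiar from distributionally robust optimization \cite{KENS}. The use of shrunk Gaussian priors in the lower bound comes from \cite{Pin,JN18}. The difficulty specific to our problem is that $F$ need not concentrate under these priors, so that testing one prior against another does not suffice. Instead, we couple several priors so that they produce the {\em same} observation, and apply anti-concentration to the difference between the values of $F$.

Section \ref{sec:quad} contains the construction and the main result, Proposition \ref{prop:main}. In Section \ref{sec:appl} we apply it to standard signal sets and show that it is sharp. Section \ref{sec:convex} deals with arbitrary convex sets, and Section \ref{sec:lin} with linear forms. Proofs are deferred to the appendix. Our absolute constants for quadratic forms are far larger than the ratios observed in \cite{JN20}, and we do not treat the discrete observations considered there.

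\bigskip\noindent{\bf Notation.} $\bS^n$ is the space of symmetric $n\times n$ matrices, and $\bS^n_+$ is its positive semidefinite cone. We write $[a;b]$ and $[a,b]$ for vertical and horizontal concatenation, $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. The {\em moment matrix} of a random vector $y$ is $\bE\{[y;1][y;1]^T\}$. Every $Z\succeq0$ with last diagonal entry $1$ is the moment matrix of exactly one, possibly degenerate, Gaussian distribution, denoted $\N[Z]$. $\KL$ is the Kullback--Leibler divergence, and $c,C$ are positive absolute constants which may change from line to line. Throughout,
\[
L=\ln(2/\epsilon).
\]

\section{Estimating quadratic forms, Gaussian case}\label{sec:quad}
\subsection{Situation and goal}\label{sec:sit}
We work in the setting of \cite[Section 5.1]{JN20}. The data are
\begin{itemize}
\item a nonempty bounded Borel set $U\subset\bR^m$ and a nonempty convex compact set $V$ in a Euclidean space;
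\item a $d\times(m+1)$ matrix $A$, and an affine mapping $M(\cdot)$ with $M(V)\subset\bS^d_+$;
\item a function $F(u,v)=[u;1]^TQ[u;1]+q^Tv$ and a tolerance $\epsilon\in(0,1)$.
\end{itemize}
We observe $\zeta\sim P_{u,v}:=\N(A[u;1],M(v))$, with $(u,v)\in U\times V$ unknown. The {\em $\epsilon$-risk} of a Borel function $\wh g$ is the smallest $\rho$ such that
\[
\Prob_{\zeta\sim P_{u,v}}\{|\wh g(\zeta)-F(u,v)|>\rho\}\le\epsilon\qquad\forall (u,v)\in U\times V,
\]
and $\Ropt$ is the infimum of the $\epsilon$-risks of all estimates. We call an estimate {\em quadratic} if it is a polynomial of degree at most 2 in $\zeta$.

As in \cite{JN20}, we fix a matrix $\Theta_*\succ0$ with $M(v)\preceq\Theta_*$ for all $v\in V$, and a convex compact set $\Z$ with
\[
\{[u;1][u;1]^T:u\in U\}\subset\Z\subset\Z^+:=\{Z\in\bS^{m+1}_+:Z_{m+1,m+1}=1\}.
\]

\subsection{The construction}
Let $\X=V\times\Z$, and let $B$ be the matrix obtained by appending the row $[0,\dots,0,1]$ to $A$. For $x=(v,Z)\in\X$ put
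\[
G(x)=\Tr(QZ)+q^Tv,\qquad \Sigma(x)=BZB^T+\Diag\{M(v),0\}.
\]
If $u$ is random with moment matrix $Z$, then $G(x)$ is the mean of $F(u,v)$ and $\Sigma(x)$ is the moment matrix of $\zeta$.

Now let $\zeta$ be perturbed by a random vector $w$, which may depend on $\zeta$ and satisfies $\bE\{w^T\Theta_*^{-1}w\}\le2L$. The possible moment matrices of $[w;\zeta]$ are described by the convex compact set
\[
\Omega=\left\{(x,S,Y):\ x\in\X,\ \begin{bmatrix}S&Y\\Y^T&\Sigma(x)\end{bmatrix}\succeq0,\ \Tr(\Theta_*^{-1}S)\le2L\right\}.
\]
For $\phi(z)=h^Tz+\half z^THz$, with $h\in\bR^d$ and $H\in\bS^d$, the mean of $\phi(\zeta+w)$ equals
\[
\phi[x,S,Y]:=\half\Tr\big(H^+\Sigma(x)\big)+\Tr\big([H,h]Y^T\big)+\half\Tr(HS),\qquad H^+=\begin{bmatrix}H&h\\h^T&0\end{bmatrix}.
\]
We set
\begin{equation}\label{eq:opt}
\Psi_\pm(\phi)=\max_{(x,S,Y)\in\Omega}\pm\big(\phi[x,S,Y]-G(x)\big),\qquad
\Opt=\min_{h,H}\Big\{\Psi(\phi):=\half[\Psi_+(\phi)+\Psi_-(\phi)]\Big\}.
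\end{equation}
This is a bilinear saddle point problem. It can be solved efficiently whenever $V$ and $\Z$ are computationally tractable.

To identify its value, let $W(P,P')$ be the Wasserstein distance: $W^2(P,P')$ is the minimum of $\bE\{(\zeta-\zeta')^T\Theta_*^{-1}(\zeta-\zeta')\}$ over all couplings of $\zeta\sim P$ and $\zeta'\sim P'$. Define the modulus of continuity
\[
\omega(r)=\max\big\{G(x')-G(x):\ x,x'\in\X,\ W(\N[\Sigma(x)],\N[\Sigma(x')])\le r\big\}.
\]
\begin{proposition}\label{prop:upper}
For every $(h,H)$, the quadratic estimate
\begin{equation}\label{eq:est}
\wh g(\zeta)=\phi(\zeta)+\half[\Psi_-(\phi)-\Psi_+(\phi)]
\end{equation}
has $\epsilon$-risk at most $\Psi(\phi)$. Problem \eqref{eq:opt} is solvable, and $\Opt=\half\,\omega(\sqrt{8L})$.
\end{proposition}
The proof is in Appendix \ref{app:upper}.

\subsection{The result}
Two numbers, $\nu$ and $\tau$, measure how well $\Theta_*$ and $\Z$ fit the problem.
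\begin{itemize}
\item[A.1.] There are $\nu\ge1$ and $v_\circ\in V$ such that $\Theta_*\preceq\nu M(v_\circ)$.
\item[A.2.] There are $\tau\in(0,1/2]$ and $Z_\circ\in\Z$ such that for every $Z\in\Z$, the distribution $\N[(1-\tau)Z_\circ+\tau Z]$ assigns probability at least $9/10$ to $U$.
\end{itemize}
Such numbers exist as soon as some $M(v)$ is nonsingular and $U$ has an interior point. We can take $\nu=1$ if the covariance is known and nonsingular, or, more generally, if $M(V)$ has a nonsingular $\succeq$-largest element.

\begin{proposition}\label{prop:main}
Under {\rm A.1--2}, for all $A$, $Q$, $q$ and all $\epsilon\in(0,1/2]$,
\begin{equation}\label{eq:main}
\Ropt\ \le\ \Opt\ \le\ C\left(\frac1\tau+\sqrt{\frac\nu\tau}\right)\Ropt .
\end{equation}
\end{proposition}
The proof is in Appendix \ref{app:main}. The guarantee carries over to the original estimate of Juditsky and Nemirovski.
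\begin{proposition}\label{prop:JN}
Let $\Opt_{\rm JN}$ be the infimum of the risk bounds given by {\rm\cite[Proposition 5.1]{JN20}} for a single observation, with the same $\Theta_*$ and $\Z$, and with parameters $\delta\in[0,2]$, $\gamma\in[1/2,1)$. Under {\rm A.1}, $\Opt_{\rm JN}\le7\sqrt\nu\,\Opt$.
\end{proposition}
The definition of $\Opt_{\rm JN}$ is recalled, and the proposition proved, in Appendix \ref{app:JN}.

\begin{remark}{\rm
A sample of $K$ independent observations is a single observation with data $[A;\dots;A]$, $I_K\otimes M(v)$ and $I_K\otimes\Theta_*$. This is the ``full'' lifting of \cite{JN20}. The numbers $\nu$ and $\tau$ are unchanged, so \eqref{eq:main} holds uniformly in $K$.}
\end{remark}
\begin{remark}{\rm
Take $\epsilon=1/2$. The bias of the optimal estimate \eqref{eq:est} is at most $\Opt$. By the Gaussian Poincar\'e inequality and \eqref{eq:apriori} below, its variance is at most $\Opt^2/(2L)$. The $\half$-risk of any estimate is at most $\sqrt2$ times its worst-case root mean square error. Hence the estimate is near-optimal for the mean square error too.}
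\end{remark}

\section{Application: standard signal sets}\label{sec:appl}
\subsection{Near-optimality factors}
For $Z\in\Z^+$, let $Z^u$ be its leading $m\times m$ block.
\begin{proposition}\label{prop:sets}
Assumption {\rm A.2} holds in the following cases.
\begin{itemize}
\item[\rm(i)] {\rm Ellitopes \cite{JN18}.} Let $\Lambda_j\succeq0$, $\sum_j\Lambda_j\succ0$, let $\T\subset\bR^J_+$ be convex and compact, and let
\[
U=\{u:\exists t\in\T:u^T\Lambda_ju\le t_j,\ j\le J\},\quad
\Z=\{Z\in\Z^+:\exists t\in\T:\Tr(\Lambda_jZ^u)\le t_j,\ j\le J\}.
\]
One can take $1/\tau=4\ln(20J)$. For an ellipsoid, $J=1$.
\item[\rm(ii)] $U$ is the unit $\ell_p$-ball, $2\le p<\infty$, and $\Z=\{Z\in\Z^+:\sum_{i\le m}Z_{ii}^{p/2}\le1\}$. One can take $1/\tau=\min[10p,4\ln(20m)]$.
\item[\rm(iii)] $U$ is the unit ball of a norm $|\cdot|$ of type 2 with constant $T$, that is, $\bE|\sum_ig_iu_i|^2\le T^2\sum_i|u_i|^2$ for all vectors $u_i$ and independent $g_i\sim\N(0,1)$. The set $\Z$ is the convex hull of $\{[u;1][u;1]^T:u\in U\}$. One can take $1/\tau=40T^2$.
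\item[\rm(iv)] $U=\{u:r\le\|u\|\le R\}$, $0\le r<R$, and $\Z=\{Z\in\Z^+:r^2\le\Tr Z^u\le R^2\}$. One can take $1/\tau=160(1-r/R)^{-2}$.
\end{itemize}
\end{proposition}
The proof is in Appendix \ref{app:sets}. Translates and linear images of these sets are covered by changing $A$ and $Q$. The Gaussian quadratic experiments in \cite{JN20} have $\nu=1$ and fall under (i) with $J=1$, or under (iv).

\subsection{Limits of quadratic estimates}
One would like an absolute constant in \eqref{eq:main} for all ellitopes and all sets of covariances. Neither is possible, however the quadratic estimate is chosen.
\begin{proposition}\label{prop:sharp}
Let $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[\rm(i)] Let $m\ge C\ln^4(4/\epsilon)$ and $[-\frac13,\frac13]^m\subset U\subset[-1,1]^m$. There are a matrix $A$ and a positive semidefinite quadratic form $F$ such that, for the observation $\zeta\sim\N(Au,I)$, we have $\Ropt\le1$, while every quadratic estimate has $\epsilon$-risk at least $c\ln m$.
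\item[\rm(ii)] For every integer $\nu\ge3$ there is a problem satisfying {\rm A.1} with this $\nu$ and {\rm A.2} with $\tau=1/2$, in which $\Ropt\le1$, while every quadratic estimate has $\epsilon$-risk at least $c\sqrt\nu$.
\end{itemize}
\end{proposition}
The proof is in Appendix \ref{app:sharp}.

\paragraph{Discussion.} The cube is an ellitope with $J=m$. Thus the worst-case loss of quadratic estimates on ellitopes is of order exactly $\ln J$, although the cube is quadratically convex. For fixed $\epsilon$, the order $\min[p,\ln m]$ for $\ell_p$-balls is exact too: apply (i) to the first $\min[m,\lfloor3^p\rfloor]$ coordinates. In summary, the factor in \eqref{eq:main} has the right order in $\tau$ when $\nu=1$, and in $\nu$ when $\tau=1/2$. We do not know whether the term $\sqrt{\nu/\tau}$ is needed for the best quadratic estimate when $\nu$ and $1/\tau$ are both large.

\section{Estimating quadratic forms on arbitrary convex sets}\label{sec:convex}
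The dependence on the geometry of $U$ disappears if we allow all functions $\phi$ and all priors. Let $U$ be convex and compact. For a probability distribution $\pi$ on $U\times V$, put $P_\pi=\int P_{u,v}\,d\pi$ and $F(\pi)=\int F\,d\pi$. For bounded continuous $\phi:\bR^d\to\bR$, set
\[
\overline\Psi_\pm(\phi)=\max_{\pi,\mu}\Big\{\pm\Big(\int\phi\,d\mu-F(\pi)\Big):\ W(\mu,P_\pi)\le\sqrt{2L}\Big\},\qquad
\overline\Opt=\inf_\phi\half\big[\overline\Psi_+(\phi)+\overline\Psi_-(\phi)\big],
\]
and let $\overline\omega(r)=\max\{F(\pi')-F(\pi):W(P_\pi,P_{\pi'})\le r\}$.
\begin{proposition}\label{prop:convex}
The estimate \eqref{eq:est}, with $\overline\Psi_\pm$ in place of $\Psi_\pm$, has $\epsilon$-risk at most $\half[\overline\Psi_+(\phi)+\overline\Psi_-(\phi)]$. Under {\rm A.1} alone, for every convex compact $U$, all $A$, $Q$, $q$ and all $\epsilon\in(0,1/8]$,
\[
\Ropt\ \le\ \overline\Opt=\half\,\overline\omega(\sqrt{8L})\ \le\ C\nu\,\Ropt .
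\]
\end{proposition}
The proof is in Appendix \ref{app:convex}. With $\nu=1$ this is a counterpart of Donoho's theorem for quadratic forms, with no restriction on $U$ beyond convexity and compactness. The optimization problem is convex but infinite-dimensional, and we make no claim about its tractability.

\section{Estimating linear forms of parameters of sub-Gaussian distributions}\label{sec:lin}
We now turn to the setting of \cite[Section 4.1]{JN20}. The signal $x$ belongs to a convex compact set $X$, the mapping $M(\cdot)$ is affine with $M(X)\subset\bS^d_+$, and $G$ is an affine function on $X$. We estimate $G(x)$ from an i.i.d.\ sample $\zeta_1,\dots,\zeta_K$, whose distribution is only known to satisfy
\[
\ln\bE\{e^{f^T\zeta_1}\}\le f^T(Ax+a)+\half f^TM(x)f\qquad\forall f\in\bR^d.
\]
Risks are taken over all such signals and distributions. By \cite[Proposition 4.1]{JN20}, affine estimates achieve $\epsilon$-risk bounds arbitrarily close to
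\begin{equation}\label{eq:lin}
\Opt_{\rm lin}=\inf_f\ \half\max_{x,y\in X}\Big\{G(y)-G(x)+f^TA(x-y)+\sqrt{2L/K}\big(\sqrt{f^TM(x)f}+\sqrt{f^TM(y)f}\big)\Big\}.
\end{equation}
Let $\vartheta=\sqrt{2L}/q_\N(1-\epsilon)$, where $q_\N$ is the standard normal quantile function; note that $\vartheta\to1$ as $\epsilon\to0$. The bound $\Opt_{\rm lin}\le\vartheta\,\Ropt$ is proved in \cite[Proposition 4.2]{JN20} when $X$ is a direct product, with $A$ and $G$ acting on one factor and $M$ on the other. This excludes noise whose level depends on the signal.
\begin{proposition}\label{prop:lin}
Let $\epsilon\in(0,1/2)$. Without the direct product assumption,
\[
\Opt_{\rm lin}\le\sqrt{1+\vartheta^2}\ \Ropt .
\]
For every $\beta<\sqrt2$ there is a problem with $\Opt_{\rm lin}>\beta\,\Ropt$. Thus the best possible factor tends to $\sqrt2$ as $\epsilon\to0$.
\end{proposition}
The proof is in Appendix \ref{app:lin}.

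\begin{thebibliography}{99}
\bibitem{BLN} V.~Bhattiprolu, E.~Lee and A.~Naor. A framework for quadratic form maximization over convex sets through nonconvex relaxations. {\em Proc. STOC}, 2021.
\bibitem{CL} T.~T. Cai and M.~G. Low. Nonquadratic estimators of a quadratic functional. {\em Ann. Statist.}, 33:2930--2956, 2005.
\bibitem{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\bR^n$. {\em Math. Res. Lett.}, 8:233--248, 2001.
\bibitem{Don94} D.~L. Donoho. Statistical estimation and optimal recovery. {\em Ann. Statist.}, 22:238--270, 1994.
\bibitem{DN} D.~L. Donoho and M.~Nussbaum. Minimax quadratic estimation of a quadratic functional. {\em J. Complexity}, 6:290--323, 1990.
\bibitem{Fan} J.~Fan. On the estimation of quadratic functionals. {\em Ann. Statist.}, 19:1273--1294, 1991.
\bibitem{INK} I.~A. Ibragimov, A.~S. Nemirovskii and R.~Z. Khas'minskii. Some problems on nonparametric estimation in Gaussian white noise. {\em Theory Probab. Appl.}, 31:391--406, 1987.
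\bibitem{JN09} A.~Juditsky and A.~Nemirovski. Nonparametric estimation by convex programming. {\em Ann. Statist.}, 37:2278--2300, 2009.
\bibitem{JN18} A.~Juditsky and A.~Nemirovski. Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. {\em Ann. Statist.}, 46:1603--1629, 2018.
\bibitem{JN20} A.~Juditsky and A.~Nemirovski. Estimating linear and quadratic forms via indirect observations. {\em Bernoulli}, 26:2639--2669, 2020. We follow the numbering of arXiv:1612.01508.
\bibitem{Kri} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. {\em Adv. Math.}, 31:16--30, 1979.
\bibitem{KENS} D.~Kuhn, P.~Mohajerin Esfahani, V.~A. Nguyen and S.~Shafieezadeh-Abadeh. Wasserstein distributionally robust optimization: theory and applications in machine learning. arXiv:1908.08729, 2019.
\bibitem{LN} Y.~Li and M.~Neykov. Efficient robust constrained signal detection via Kolmogorov width approximations. arXiv:2605.11238, 2026.
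\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. {\em IEEE Trans. Inform. Theory}, 32:445--446, 1986.
\bibitem{Pin} M.~S. Pinsker. Optimal filtration of square-integrable signals in Gaussian noise. {\em Probl. Inf. Transm.}, 16:120--133, 1980.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. {\em Geom. Funct. Anal.}, 6:587--600, 1996.
\end{thebibliography}

\appendix
\section{Proofs}
\subsection{Preliminaries}
In proving Propositions \ref{prop:upper}--\ref{prop:JN} and \ref{prop:convex}, we replace $\zeta$ with $\Theta_*^{-1/2}\zeta$, and so assume that $\Theta_*=I$. We use three published inequalities.
\begin{itemize}
\item Talagrand \cite{Tal}: $W^2(\mu,\N(0,I))\le2\KL(\mu\|\N(0,I))$ for every distribution $\mu$.
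\item Carbery and Wright \cite[Theorem 8]{CW}: there is an absolute constant $C_0$ such that every polynomial $X$ of degree at most 2 in a Gaussian vector satisfies
\begin{equation}\label{eq:CW}
\Prob\{|X|\le r\}\ge\alpha>0\quad\Longrightarrow\quad(\bE X^2)^{1/2}\le C_0\,r/\alpha^2 .
\end{equation}
\item Grothendieck, with the constant from \cite{Kri}: if $D\in\bS^m$, $\Xi\in\bS^m_+$ and all $\Xi_{ii}\le1$, then
\begin{equation}\label{eq:Gro}
|\Tr(D\Xi)|\le2\max\{u^TDu':u,u'\in[-1,1]^m\}.
\end{equation}
\end{itemize}
We also use the fact that Gaussian vectors can be glued. If Gaussian vectors $(a_i,z_i)$ have identically distributed components $z_i$, then there is a Gaussian vector $(z,a_1,a_2,\dots)$ with each $(a_i,z)$ distributed as $(a_i,z_i)$. Indeed, $a_i$ is an affine function of $z_i$ plus an independent Gaussian residual.

\begin{lemma}\label{lem:basic}
{\rm(i)} Let $P=\N(\theta,\Theta)$ with $\Theta\preceq I$, and let $P(\E)\ge\epsilon/2$. Then $W(P,P(\cdot|\E))\le\sqrt{2L}$.
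\par\noindent
{\rm(ii)} Let $P,P'$ be any distributions with $P(\E)\le\epsilon$ and $\KL(P'\|P)\le\frac1{75}\ln(2/\epsilon)$. Then $P'(\E)\le3/5$ if $\epsilon\le1/2$, and $P'(\E)\le2/5$ if $\epsilon\le1/4$.
\end{lemma}
{\bf Proof.} (i) $P$ is the image of $\N(0,I)$ under the 1-Lipschitz mapping $\xi\mapsto\theta+\Theta^{1/2}\xi$. Condition $\N(0,I)$ on the preimage of $\E$. The resulting divergence is $\ln(1/P(\E))\le L$, and Talagrand's inequality applies.

(ii) Let $a=3/5$, respectively $a=2/5$. If $P'(\E)>a$, then by data processing
\[
\KL(P'\|P)\ge k_a(\epsilon):=a\ln\frac a\epsilon+(1-a)\ln\frac{1-a}{1-\epsilon}.
\]
The function $k_a(\epsilon)-\frac1{75}\ln(2/\epsilon)$ decreases on the range of $\epsilon$ in question. It is positive at the right endpoint, since $k_{3/5}(1/2)>0.02>\frac1{75}\ln4$ and $k_{2/5}(1/4)>0.05>\frac1{75}\ln8$. This contradicts the assumption. \qed

\subsection{Proof of Proposition \ref{prop:upper}}\label{app:upper}
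\step1 Fix $(u,v)\in U\times V$ and let $x=(v,[u;1][u;1]^T)$. Then $P_{u,v}=\N[\Sigma(x)]$ and $G(x)=F(u,v)$. Suppose that $\E=\{z:\phi(z)>G(x)+\Psi_+(\phi)\}$ has $P_{u,v}$-probability at least $\epsilon/2$. By Lemma \ref{lem:basic}(i), there are $\zeta\sim P_{u,v}$ and $w$ with $\bE\|w\|^2\le2L$ and $\zeta+w\in\E$ almost surely. Their moments give a point of $\Omega$ with $\phi[x,S,Y]-G(x)>\Psi_+(\phi)$, which is impossible. The same argument applies to $-\phi$. Hence $-\Psi_-(\phi)\le\phi(\zeta)-F(u,v)\le\Psi_+(\phi)$ with probability at least $1-\epsilon$, which is the risk bound.

\step2 Fix $x\in\X$ and $\zeta\sim\N[\Sigma(x)]$. For any $w,w'$ with second moments at most $2L$ we have $\bE\phi(\zeta+w)-\bE\phi(\zeta+w')\le2\Psi(\phi)$. First take $w=-w'$ proportional to $H\zeta+h$. Next, take one of $w,w'$ equal to $0$ and the other to $\sqrt{2L}\,ge$, where $e$ is a unit eigenvector of $H$ and $g\sim\N(0,1)$ is independent of $\zeta$. These choices give
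\begin{equation}\label{eq:apriori}
2L\,\bE\|H\zeta+h\|^2\le\Psi^2(\phi),\qquad L\|H\|\le2\Psi(\phi).
\end{equation}
So the real-valued convex function $\Psi$ is coercive, and \eqref{eq:opt} is solvable.

\step3 By the minimax theorem,
\[
2\,\Opt=\max_{(x,S,Y),(x',S',Y')\in\Omega}\Big\{G(x')-G(x)+\inf_{h,H}\big(\phi[x,S,Y]-\phi[x',S',Y']\big)\Big\}.
\]
Realize the two triples by Gaussian vectors $(\zeta,w)$ and $(\zeta',w')$. The infimum is $0$ if $\zeta+w$ and $\zeta'+w'$ have the same moment matrix, and hence the same distribution; otherwise it is $-\infty$. In the first case $W(\N[\Sigma(x)],\N[\Sigma(x')])\le2\sqrt{2L}$ by the triangle inequality. Conversely, if $\zeta\sim\N[\Sigma(x)]$ and $\zeta'\sim\N[\Sigma(x')]$ are coupled with $\bE\|\zeta-\zeta'\|^2\le8L$, take $w=-w'=(\zeta'-\zeta)/2$. Thus $2\,\Opt=\omega(\sqrt{8L})$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
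The first inequality follows from Proposition \ref{prop:upper}. To prove the second, let an estimate $\wh g$ have $\epsilon$-risk at most $\rho$, and put
\[
t=\min\left[\frac\tau4,\ \frac1{35}\sqrt{\frac\tau\nu}\right].
\]
We show that $\Opt\le1350\,C_0\rho/t$.

\step1 By Proposition \ref{prop:upper}, there are $x,x'\in\X$ with $G(x')-G(x)=2\,\Opt$, and random vectors $z,z'$ with moment matrices $\Sigma(x),\Sigma(x')$ such that $\bE\|z-z'\|^2\le8L$. Let $\Delta=z-z'$, $\bar z=[\half(z+z');1]$, and
\[
S=\bE\{\Delta\Delta^T\},\qquad Y=\bE\{\Delta\bar z^T\},\qquad T=\bE\{\bar z\bar z^T\}.
\]
Let $\bar Y$ be the square matrix obtained by appending a zero row to $Y$. Then
\begin{equation}\label{eq:SYT}
\Sigma(x)-\Sigma(x')=\bar Y+\bar Y^T,\qquad\Sigma(x)+\Sigma(x')\succeq2T,\qquad\Tr S\le8L.
\end{equation}

\step2 {\em Four priors.} For $s\in\{\pm1,\pm\frac13\}$, let
\[
x_s=(v_s,Z_s)=(1-\tau)(v_\circ,Z_\circ)+\Big(\frac\tau2-ts\Big)x+\Big(\frac\tau2+ts\Big)x'.
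\]
The weights of $x$ and $x'$ are at least $\tau/4$ and sum to $\tau$. Thus $x_s\in\X$, and by A.2 a vector $u_s\sim\N[Z_s]$ lies in $U$ with probability at least $9/10$.

Let $\Theta_\circ=\half M(v_\circ)$. By A.1 we have $\Theta_\circ\succeq I/(2\nu)$, and $M(v_s)\succeq\Theta_\circ$ since $\tau\le1/2$. Put $y_s=A[u_s;1]+\xi_s$, where $\xi_s\sim\N(0,M(v_s)-\Theta_\circ)$ is independent of $u_s$. The moment matrix of $y_s$ is $\Sigma_s=\Sigma(x_s)-\Diag\{\Theta_\circ,0\}$. By \eqref{eq:SYT},
\begin{equation}\label{eq:Sigmas}
\Sigma_s\succeq\frac\tau4\big[\Sigma(x)+\Sigma(x')\big]\succeq\frac\tau2\,T,\qquad\text{and }\ \Sigma_s+ts(\bar Y+\bar Y^T)\ \text{ does not depend on }s.
\end{equation}

\step3 {\em A common observation.} With $a=ts\sqrt{2/\tau}$ and $b=\sqrt{\tau/2}$, we have
\[
\begin{bmatrix}2t^2S/\tau&tsY\\tsY^T&\Sigma_s\end{bmatrix}\succeq\bE\big\{[a\Delta;b\bar z][a\Delta;b\bar z]^T\big\}\succeq0 .
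\]
By gluing along $y_s$, we can therefore adjoin to $(u_s,y_s)$ a vector $w_s$, jointly Gaussian with it, such that the matrix on the left is the moment matrix of $[w_s;y_s]$. The moment matrix of $y_s+w_s$ is
\[
\Sigma_s+ts(\bar Y+\bar Y^T)+\Diag\{2t^2S/\tau,0\},
\]
which does not depend on $s$ by \eqref{eq:Sigmas}. Let $\eta\sim\N(0,\Theta_\circ)$ be independent of $(u_s,y_s,w_s)$, and put $\zeta_s=y_s+w_s+\eta$. The distribution of $\zeta_s$ does not depend on $s$. Gluing again, we get a Gaussian vector $(\zeta,(u_s)_s)$ in which each pair $(u_s,\zeta)$ is distributed as $(u_s,\zeta_s)$.

\step4 {\em Change of measure.} Given $u_s$, the vector $y_s+\eta$ has distribution $P_{u_s,v_s}$. So the set
\[
\E_s=\{(u,z):\ u\in U,\ |\wh g(z)-F(u,v_s)|>\rho\}
\]
contains $(u_s,y_s+\eta)$ with probability at most $\epsilon$. By conditioning on $(u_s,y_s,w_s)$ and data processing, the divergence of the distribution of $(u_s,\zeta_s)$ from that of $(u_s,y_s+\eta)$ is at most
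\[
\half\bE\{w_s^T\Theta_\circ^{-1}w_s\}\le\nu\,\frac{2t^2}\tau\Tr S\le\frac{16\nu t^2}\tau L\le\frac L{75}.
\]
Lemma \ref{lem:basic}(ii) gives $\Prob\{(u_s,\zeta)\in\E_s\}\le3/5$. Consequently, each of the four events $\{|\wh g(\zeta)-F(u_s,v_s)|\le\rho\}$ has probability at least $9/10-3/5=3/10$.

\step5 These four probabilities sum to at least $6/5$. By Bonferroni's inequality, the probabilities of the six pairwise intersections sum to at least $1/5$. Hence, for some $s\ne s'$, the variable $X=F(u_s,v_s)-F(u_{s'},v_{s'})$ satisfies $\Prob\{|X|\le2\rho\}\ge1/30$. This variable is a polynomial of degree at most 2 in a Gaussian vector, and
\[
|\bE X|=|G(x_s)-G(x_{s'})|=2t|s-s'|\,\Opt\ge\tfrac43\,t\,\Opt .
\]
By \eqref{eq:CW}, $|\bE X|\le1800\,C_0\rho$, and the claim follows. \qed

\subsection{Proof of Proposition \ref{prop:JN}}\label{app:JN}
With $\Theta_*=I$, the number $\Opt_{\rm JN}$ is the infimum over $(h,H)$ of $\half[\wh\Psi_++\wh\Psi_-]$, where
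\begin{align*}
\wh\Psi_\pm&=\max_{x\in\X}\ \inf_{\alpha>0,\ \|H\|\le\gamma\alpha}\big\{\alpha\Phi(\pm h/\alpha,\pm H/\alpha;x)\mp G(x)+\alpha L\big\},\\
\Phi(h,H;x)&=-\half\ln\Det(I-H)+\half\Tr\big([M(v)-I]H\big)+\frac{\delta(2+\delta)\|H\|_F^2}{2(1-\|H\|)}\\
&\qquad+\half\Tr\Big(BZB^T\big(H^++[H,h]^T(I-H)^{-1}[H,h]\big)\Big).
\end{align*}
Since $-\ln(1-\lambda)\le\lambda+\lambda^2$ for $|\lambda|\le1/2$, and $\delta\le2$, for $\|H\|\le1/2$ we get
\[
\Phi(h,H;x)\le\phi[x,0,0]+N(h,H;x),\qquad N(h,H;x):=\tfrac{17}2\|H\|_F^2+\Tr\big([H,h]BZB^T[H,h]^T\big).
\]
Let $(h,H)$ be optimal in \eqref{eq:opt} and let $\rho=\Opt$. If $\rho=0$, then $(h,H)=0$ by \eqref{eq:apriori}, and we let $\alpha\to0$. Assume that $\rho>0$. The first inequality in \eqref{eq:apriori} reads
\[
\Tr(HM(v)H)+\Tr\big([H,h]BZB^T[H,h]^T\big)\le\rho^2/(2L)\qquad\forall(v,Z)\in\X.
\]
Taking $v=v_\circ$ gives $\|H\|_F^2\le\nu\rho^2/(2L)$, whence $N(h,H;x)\le5\nu\rho^2/L$ for all $x$. The value $\alpha=4\sqrt\nu\rho/L$ satisfies $\|H\|\le\alpha/2$ by \eqref{eq:apriori}. Therefore
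\[
\wh\Psi_\pm\le\Psi_\pm(\phi)+\frac{5\nu\rho^2}{\alpha L}+\alpha L=\Psi_\pm(\phi)+\tfrac{21}4\sqrt\nu\rho,
\]
and $\Opt_{\rm JN}\le7\sqrt\nu\rho$. \qed

\subsection{Proof of Proposition \ref{prop:sets}}\label{app:sets}
Let $Z\in\Z$ and $u\sim\N[(1-\tau)Z_\circ+\tau Z]$. In (i)--(iii) we take $Z_\circ=[0;1][0;1]^T$, so that $\bE\{uu^T\}=\tau Z^u$.

(i) A scalar $y\sim\N(\mu,s^2)$ with $\mu^2+s^2=1$ satisfies
\[
\bE e^{y^2/4}=(1-s^2/2)^{-1/2}\exp\Big\{\frac{1-s^2}{4-2s^2}\Big\}\le\sqrt2\,e^{1/4}<2.
\]
Let $t\in\T$ correspond to $Z$, so that $\bE\{u^T\Lambda_ju\}\le\tau t_j$. If $t_j=0$, the $j$-th constraint holds almost surely. Otherwise $u^T\Lambda_ju/(\tau t_j)$ is at most a convex combination of squares of such scalars. The inequalities of Jensen and Markov give $\Prob\{u^T\Lambda_ju>t_j\}\le2e^{-1/(4\tau)}=1/(10J)$. It remains to sum over $j$.

(ii) The ball is an ellitope with $J=m$ and the same $\Z$, which gives the second value of $1/\tau$. For the first, a Gaussian scalar satisfies $\bE|y|^p\le(p\,\bE y^2)^{p/2}$. Thus $\bE\|u\|_p^p\le(p\tau)^{p/2}\le1/10$, and Markov's inequality applies.

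(iii) Write $Z=\sum_i\lambda_i[u_i;1][u_i;1]^T$ as a convex combination with $u_i\in U$. Then $|\bE u|\le\tau$, and the covariance of $u$ is $\preceq\tau\sum_i\lambda_iu_iu_i^T$. By Jensen's inequality, $\bE|u-\bE u|^2\le\tau T^2$. As $T\ge1$, we get $\bE|u|^2\le4\tau T^2=1/10$.

(iv) Take $Z_\circ=[u_\circ;1][u_\circ;1]^T$ with $\|u_\circ\|=(r+R)/2$. Then $\bE\|u-u_\circ\|^2\le4\tau R^2$. Hence $\|u-u_\circ\|\le(R-r)/2$, and so $u\in U$, with probability at least $9/10$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}
In both parts we bound the two risks separately; rescaling $F$ then gives the statement. Put $\ell=\ln(4/\epsilon)$.

\step1 {\em The problem for {\rm(i)}.} We use a classical badly complemented Euclidean section of the cube. Let $k$ be the largest integer with $2^{11}81^k\le\sqrt m$. Our assumption on $m$ ensures that $k\ge\max[1,c\ln m]$ and $\ell^2\le\sqrt m$. Choose a 1-net of the unit sphere of $\bR^k$ with $n\le3^k$ points, and let $\Gamma$ be the $n\times k$ matrix having these points as rows. Then $\|y\|\le2\|\Gamma y\|_\infty$ for all $y$. Put $P=(\Gamma^T\Gamma)^{-1}\Gamma^T$ and $\Pi=I-\Gamma P$. Both $\Gamma P$ and $\Pi$ are orthogonal projectors, so for $z\in\bR^n$
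\begin{equation}\label{eq:P}
\|Pz\|\le2\|z\|,\qquad\|Pz\|\le2\big(\|z\|_\infty+\|\Pi z\|\big).
\end{equation}
Let $N=\lceil2^{10}k9^k\ell^2\rceil$, so that $nN\le m$, and let $\sigma=(Nk)^{1/4}$. Split the first $nN$ coordinates of $u$ into blocks $u_1,\dots,u_N\in\bR^n$, and ignore the others. The form and the observations are
\[
F(u)=\sum_{j=1}^N\|Pu_j\|^2,\qquad\zeta_j'=\lambda\Pi u_j+\xi_j',\qquad\zeta_j''=\sigma^{-1}Pu_j+\xi_j'',\qquad j\le N,
\]
with independent standard Gaussian noises. We take $\lambda$ so large that $\max_j\|\xi'_j\|\le\lambda/2$ with probability at least $1-\epsilon/2$.

\step2 {\em A good estimate.} We apply the usual linear correction, as in \cite{INK}, to a pilot estimate. Let $\wh u_j$ be a Borel choice of a minimizer of $\|\zeta_j'-\lambda\Pi z\|$ over $z\in[-1,1]^n$, and let $y_j=P\wh u_j$. When $\|\xi'_j\|\le\lambda/2$, we have $\|\Pi(\wh u_j-u_j)\|\le1$, so $\|y_j-Pu_j\|\le6$ by \eqref{eq:P}. Also $\|y_j\|\le2\sqrt n$. The estimate $\wh g=\sum_j(2\sigma y_j^T\zeta_j''-\|y_j\|^2)$ has error
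\[
\wh g-F(u)=-\sum_j\|y_j-Pu_j\|^2+2\sigma\sum_jy_j^T\xi_j''.
\]
Given the $\zeta_j'$, the last term is centered Gaussian with variance at most $16\sigma^2nN$. With probability at least $1-\epsilon/2$, its magnitude is at most $4\sigma\sqrt{2nN\ell}\le N$. Thus $\Ropt\le37N$.

\step3 {\em Quadratic estimates.} Let $\wh g(\zeta)=\half\zeta^TH\zeta+h^T\zeta+\varkappa$ have $\epsilon$-risk $\rho$. By \eqref{eq:CW}, its root mean square error is at most $\rho'=4C_0\rho$ everywhere on $U$. Its variance is at least $\half\|H\|_F^2$, so $\|H\|_F\le\sqrt2\rho'$. Write $F(u)=u^TQu$ and $D=\half A^THA-Q$. The bias $b(u)$ of $\wh g$ satisfies $u^TDu=\half[b(u)+b(-u)]-b(0)$. Hence $|u^TDu|\le2\rho'$ on $[-\frac13,\frac13]^m$, and $|u^TDu|\le18\rho'$ on $[-1,1]^m$. By polarization, $|u^TDu'|\le36\rho'$ for $u,u'\in[-1,1]^m$.

Let $\Xi$ be $I_N\otimes\Gamma\Gamma^T$, padded with zeros. Its diagonal entries are at most 1, so $|\Tr(D\Xi)|\le72\rho'$ by \eqref{eq:Gro}. Since $P\Gamma=I_k$ and $\Pi\Gamma=0$, we have $\Tr(Q\Xi)=Nk$ and $\|A\Xi A^T\|_F=\sigma^{-2}\sqrt{Nk}=1$. Therefore
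\[
Nk\le72\rho'+\half\|H\|_F\le73\rho'.
\]
Together with $2^0$, this proves (i).

\step4 {\em The problem for {\rm(ii)}.} Let $n=\nu-2$, $R=\lceil L\rceil$, $U=\{0\}$, and
\[
V=\Big\{v=(s,a):\ s\in[0,1],\ a\in\bR^n_+,\ \sum_ja_j\le n\Big\},\qquad F=s.
\]
We observe independent vectors $\zeta_j'\sim\N(0,(1+s+a_j)I_R)$ and $\zeta_j''\sim\N(0,(1+a_j)I_N)$, $j\le n$. A.1 holds with $\Theta_*=\nu I$ and $v_\circ=0$. A.2 holds with $\tau=1/2$ and $\Z$ a singleton.

Take $N$ so large that the estimates $\wh a_j=\|\zeta''_j\|^2/N-1$ satisfy $\max_j|\wh a_j-a_j|\le n^{-1/2}$ with probability at least $1-\epsilon/2$, for all $v\in V$. On this event the set $\mathcal I=\{j:\wh a_j\le3\}$ has at least $n/2$ elements, and $a_j\le4$ for $j\in\mathcal I$. Estimate $s$ by the average of $\|\zeta'_j\|^2/R-1-\wh a_j$ over $j\in\mathcal I$. Up to $n^{-1/2}$, and given the $\zeta_j''$, the error is an average of at least $Ln/2$ independent variables $c_i(g_i^2-1)$, with $g_i\sim\N(0,1)$ and $0\le c_i\le6$. By Bernstein's inequality, $\Ropt\le C/\sqrt n$.

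\step5 Let a quadratic estimate with Hessian $H$ have $\epsilon$-risk $\rho$. Let $\beta_j$ be half the trace of the diagonal block of $H$ corresponding to $\zeta_j'$, and let $\rho'=7C_0\rho$. By \eqref{eq:CW}, the bias is at most $\rho'$ in magnitude on $V$. Comparing $v=(0,0)$ with $v=(1,0)$ gives $\sum_j\beta_j\ge1-2\rho'$.

Now take $v=(0,ne_j)$, where $e_j$ is a coordinate vector, and multiply the covariance of $\zeta_j'$ by $9/8$. The new distribution has divergence at most $R/256\le L/75$ from the old one. By Lemma \ref{lem:basic}(ii) and \eqref{eq:CW}, the mean of the estimate under it is still at most $\rho'$ in magnitude. This mean has changed by $\beta_j(n+1)/8$, so $|\beta_j|\le16\rho'/n$. Summing over $j$ gives $\rho'\ge1/18$, which proves (ii). \qed

\subsection{Proof of Proposition \ref{prop:convex}}\label{app:convex}
\step1 The risk bound follows as in step $1^0$ of Appendix \ref{app:upper}, with $\pi$ a point mass. The set of pairs $(\pi,\mu)$ with $W(\mu,P_\pi)\le\sqrt{2L}$ is convex, since $W^2$ is jointly convex. It is weakly compact, since $W$ is weakly lower semicontinuous and the second moments of the $\mu$'s are bounded. Bounded continuous functions separate distributions, so Sion's minimax theorem gives
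\[
2\,\overline\Opt=\max_{\pi,\pi',\mu}\big\{F(\pi')-F(\pi):\ W(\mu,P_\pi)\le\sqrt{2L},\ W(\mu,P_{\pi'})\le\sqrt{2L}\big\}.
\]
This equals $\overline\omega(\sqrt{8L})$, by the triangle inequality and by taking midpoints of an optimal coupling.

\step2 Let $\wh g$ have $\epsilon$-risk at most $\rho>0$. After translating signal and observation, we may assume that $0\in U$ and $A[0;1]=0$. For $\lambda\in(0,1/2]$, let $v_\lambda=\lambda^2v+(1-\lambda^2)v_\circ$ and $F_\lambda(u,v)=F(\lambda u,v_\lambda)$. Note that $(\lambda u,v_\lambda)\in U\times V$. With $\eta\sim\N(0,(1-\lambda^2)M(v_\circ))$, define the continuous function
\[
\psi_{u,v}(z)=\Prob_\eta\{|\wh g(\lambda z+\eta)-F_\lambda(u,v)|>\rho\}.
\]
If $\zeta\sim P_{u,v}$ is independent of $\eta$, then $\lambda\zeta+\eta\sim P_{\lambda u,v_\lambda}$. Thus $\bE\psi_{u,v}(\zeta)\le\epsilon$, and the set $\G_{u,v}=\{z:\psi_{u,v}(z)\le2\epsilon\}$ has $P_{u,v}$-probability at least $1/2$. Put $\kappa=L/(300\nu)$ and $r=\sqrt\kappa/\lambda$. By Gaussian concentration,
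\begin{equation}\label{eq:conc}
\Prob_{\zeta\sim P_{u,v}}\{\dist(\zeta,\G_{u,v})>r\}\le e^{-r^2/2}.
\end{equation}
If $\|z-z'\|\le2r$, the divergence between the distributions of $\lambda z+\eta$ and $\lambda z'+\eta$ is at most $\frac83\nu\lambda^2r^2\le L/100\le\frac1{75}\ln(1/\epsilon)$, where we used $\epsilon\le1/8$. Lemma \ref{lem:basic}(ii), applied with $2\epsilon$ in place of $\epsilon$, gives
\begin{equation}\label{eq:near}
\dist(z,\G_{u,v})\le2r\quad\Longrightarrow\quad\psi_{u,v}(z)\le2/5 .
\end{equation}

\step3 Let $W(P_\pi,P_{\pi'})\le\sqrt{8L}$. On one probability space, take $(u,v)\sim\pi$ and $(u',v')\sim\pi'$, with respective observations $\zeta$ and $\zeta'$, such that $D=\|\zeta-\zeta'\|$ satisfies $\bE D^2\le8L$. Put $\Delta_\lambda=F_\lambda(u',v')-F_\lambda(u,v)$ and $\Delta=F(u',v')-F(u,v)$.

Suppose that $D$, $\dist(\zeta,\G_{u,v})$ and $\dist(\zeta',\G_{u',v'})$ are all at most $r$. By \eqref{eq:near}, both $\psi_{u,v}(\zeta)$ and $\psi_{u',v'}(\zeta)$ are at most $2/5$. So some value of $\wh g$ is within $\rho$ of both $F_\lambda(u,v)$ and $F_\lambda(u',v')$, and $|\Delta_\lambda|\le2\rho$. By \eqref{eq:conc},
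\begin{equation}\label{eq:tail}
\Prob\{|\Delta_\lambda|>2\rho,\ D^2\le\kappa/\lambda^2\}\le2e^{-\kappa/(2\lambda^2)}.
\end{equation}

\step4 Since $F$ is quadratic in $u$ and affine in $v$, we have $\Delta_\lambda=\lambda X_1+\lambda^2X_2$ and $\Delta=X_1+X_2$, where $X_1,X_2$ do not depend on $\lambda$. Here $\lambda X_1=4\Delta_{\lambda/2}-\Delta_\lambda$ and $\lambda^2X_2=2\Delta_\lambda-4\Delta_{\lambda/2}$. So if $|\Delta_\lambda|$ and $|\Delta_{\lambda/2}|$ are at most $2\rho$, then $|\Delta|\le10\rho/\lambda+12\rho/\lambda^2\le17\rho/\lambda^2$. Applying \eqref{eq:tail} to $\lambda$ and $\lambda/2$, with $y=\lambda^{-2}$, we get
\[
\Prob\{|\Delta|>17\rho y\}\le4e^{-\kappa y/2}+\Prob\{D^2>\kappa y\}\qquad\forall y\ge4.
\]
Integration in $y$ yields
\[
F(\pi')-F(\pi)\le\bE|\Delta|\le17\rho\Big(4+\frac8\kappa+\frac{8L}\kappa\Big)\le C\nu\rho .
\]
Hence $\overline\omega(\sqrt{8L})\le C\nu\,\Ropt$. \qed

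\subsection{Proof of Proposition \ref{prop:lin}}\label{app:lin}
\step1 The expression in braces in \eqref{eq:lin} is convex in $f$ and concave in $(x,y)$, and its $f$-dependent part is positively homogeneous. By the minimax theorem, there are $x,y\in X$ such that $G(y)-G(x)=2\,\Opt_{\rm lin}$ and, with $b=A(y-x)$,
\[
|f^Tb|\le\sqrt{2L/K}\big(\sqrt{f^TM(x)f}+\sqrt{f^TM(y)f}\big)\qquad\forall f.
\]
Let $x_\lambda=(1-\lambda)x+\lambda y$, $0<\lambda<1$. By the Cauchy--Schwarz inequality, $M(x_\lambda)\succeq\lambda(1-\lambda)\frac K{2L}bb^T$.

Fix a positive $t<(1+\vartheta^2)^{-1/2}$, and put $\lambda_\pm=(1\pm t)/2$ and $\Theta=\frac{(1-t^2)K}{8L}bb^T$. The distributions $\N(Ax_{\lambda_\pm}+a,\Theta)$ are admissible for the signals $x_{\lambda_\pm}$, and their means differ by $tb$. The Mahalanobis distance between the corresponding samples of size $K$ is at most $2t\sqrt{2L/(1-t^2)}<2q_\N(1-\epsilon)$. So no test distinguishes them with both error probabilities at most $\epsilon$. Therefore
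\[
\Ropt\ge\half\big[G(x_{\lambda_+})-G(x_{\lambda_-})\big]=t\,\Opt_{\rm lin},
\]
which proves the first claim.

\step2 Let $X=[0,1]$, $G(x)=x$, $a=0$, $Ax=\sqrt{2L/K}\,x\mathbf1$ with $\mathbf1=[1;1]$, and $M(x)=\Diag\{1-x,x\}$. The pair $(x,y)=(0,1)$ in \eqref{eq:lin} shows that $\Opt_{\rm lin}\ge1/2$.

Fix $\eta>0$. Let $\bar\zeta$ be the sample mean, let $\wh\Sigma$ be the sample covariance plus $\eta I$, and consider the closed interval
\[
\mathcal C=\big\{x\in[0,1]:\ \wh\Sigma\preceq M(x)+2\eta I,\ \ K(\bar\zeta-Ax)^T\wh\Sigma^{-1}(\bar\zeta-Ax)\le2L\big\}.
\]
A distribution admissible for $x$ has mean $Ax$, covariance $\preceq M(x)$, and central fourth moments bounded by an absolute constant. The law of large numbers and the central limit theorem therefore hold uniformly. As $K\to\infty$, the worst-case probability that $\mathcal C$ contains the true signal has lower limit at least $\Prob\{\chi^2_2\le2L\}=1-\epsilon/2$. So this probability exceeds $1-\epsilon$ for large $K$.

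Let $x_1,x_2\in\mathcal C$ and $t=|x_1-x_2|$. The triangle inequality gives $t^2\mathbf1^T\wh\Sigma^{-1}\mathbf1\le4$, whence $t^2\mathbf1\mathbf1^T\preceq4\wh\Sigma\preceq4M(x_i)+8\eta I$ for $i=1,2$. Evaluating both sides on the vector $[x_i;1-x_i]$, we get $t^2\le1-(2x_i-1)^2+8\eta$. Since $|2x_i-1|\ge t$ for at least one $i$, it follows that $2t^2\le1+8\eta$. Thus the midpoint of $\mathcal C$ (or $0$, if $\mathcal C$ is empty) has $\epsilon$-risk at most $\half\sqrt{(1+8\eta)/2}$ for large $K$. Taking $\eta$ small proves the second claim. \qed

\end{document}
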